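# The minimal non-circular-arc graphs, up to finitely many exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadwiger, Debrunner and Klee asked in the 1960s for a characterization of circular-arc graphs, and the list of their minimal forbidden induced subgraphs has remained unknown. We determine this list up to finitely many graphs. A sufficiently large graph is minimally non-circular-arc if and only if it is a twisted cycle or belongs to one of 24 explicit sequences. The proof rests on a direct reduction from circular-arc graphs to comparability graphs.

## 1. Introduction

An *obstruction* is a graph that is not a circular-arc graph, although all its proper induced subgraphs are. Lekkerkerker and Boland [11] listed the corresponding graphs for interval graphs in 1962. The circular-arc problem goes back to [8, 10]; see the survey [5] and Problem 1 of [3].

The obstructions are known only within special classes:

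- Trotter and Moore [13] found those with bipartite complement.
- Bonomo, Durán, Grippo and Safe [1] treated, among others, diamond-free and paw-free graphs.
- Cao, Derbisz and Krawczyk [2] treated split graphs.
- Cao and Krawczyk [4] treated chordal graphs, and announced the $C_4$-free case in [3].

For general graphs, Francis, Hell and Stacho [6] gave a characterization by mutually avoiding walks in an auxiliary supergraph. It does not identify the obstructions.

We determine all sufficiently large obstructions, with no restriction on the graph.

Throughout, $G$ has vertex set $V$ and complement $H$. Write $u\sim v$ if $u,v$ are equal or adjacent in $G$, and $u\perp v$ otherwise. Thus the *$H$-edges* are the pairs $u\perp v$.

### The list

**(A) Twisted cycles.** For a possibly empty clique $K$ of $G$, let $\Gamma(G,K)$ arise from $G$ by complementing every pair of vertices that has a member in $K$. Call $G$ a *twisted cycle* if some $\Gamma(G,K)$ is a cycle plus one isolated vertex, the latter not in $K$.

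**(B) Fences.** Here we describe $H$.

- **(B1)** An even cycle.
- **(B2)** The disjoint union of an odd cycle and an edge.
- **(B3)** Take the disjoint union of a path $P=p_1\dots p_m$ and an edge $cc'$, properly 2-coloured. Add a vertex $x$ joined to one colour class, and then complement the pair $xp_1$. Call $x$ *closed* if this adds an edge, and *open* if it removes one. Add $y$ in the same way, using either colour and the pair $yp_m$. The edge $xy$ is present if $x,y$ use different colours or are both closed. Otherwise it is optional.
- **(B4)** Take $P$ and $cc'$ as in (B3), with $m$ odd. Add one vertex joined to the whole colour class of $p_1$ except $p_1$ and $p_m$.

**(C) Framed ladders.** A *ladder* in $G$ consists of two cliques $\{x_1,\dots,x_m\}$ and $\{y_1,\dots,y_m\}$ with
$$x_i\perp y_j\iff j=i\ \text{ or }\ j\ge i+2.$$
The pairs $x_iy_i$ are its *rungs*. A *framed ladder* has additional *top*, *bottom* and *cross* vertices, including a top vertex $t$ and a bottom vertex $t'$.

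Top vertices are nonadjacent to all $x_i$ and to all bottom vertices, and bottom vertices are nonadjacent to all $y_i$, except that $t\sim x_m$ and $t'\sim y_1$. The additional vertices and all remaining $H$-edges are given by one row of the following table. In it, $c,d,e,f$ are cross vertices, $s$ is top and $s'$ is bottom.

| | Remaining $H$-edges | Parity |
|---|---|---|
| **(C1)** | A $t$–$t'$ path through $k$ top, then $q\ge1$ cross, then $k'$ bottom vertices, where $1\le k,k'\le 4-q$ | $m+k+q+k'$ even |
| **(C2)** | $tc,\ t'd,\ ce,\ df$ | $m$ odd |
| **(C3)** | $tc,\ t'd,\ cs,\ ds,\ cs',\ ds'$ | $m$ odd |
| **(C4)** | $tc,\ t'd,\ cs',\ ds',\ de$ | $m$ odd |

Up to symmetry, (B3) has eight variants and (C1) has ten. So (B) and (C) consist of $11+13=24$ one-parameter sequences. The six with bipartite complement are the infinite families of [13]. The chordal twisted cycles are the $\otimes$ graphs of [4].

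**Theorem 1.** *Every listed graph with at least 50 vertices is an obstruction. There is an absolute constant $N$ such that every obstruction with more than $N$ vertices is listed.*

The proof is effective, but we do not compute $N$ or enumerate the obstructions on at most $N$ vertices. What remains of the problem is therefore finite.

In a large twisted cycle, $K$ is the set of vertices with exactly two non-neighbours. Hence the $n$-vertex twisted cycles correspond to the independent sets of $C_{n-1}$ up to symmetry. By Theorem 1, there are $(1+o(1))\varphi^{n-1}/(2n)$ obstructions on $n$ vertices, where $\varphi$ is the golden ratio.

Section 2 gives the reduction to comparability graphs. Section 3 applies Gallai's list of minimal non-comparability graphs, a strategy used by Trotter and Moore in their setting. Sections 4–6 identify the large obstructions, and Section 7 verifies the list.

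**Conventions.** In a circular-arc model, a vertex and its arc have the same name. We perturb endpoints freely to keep them distinct. The arcs of an $H$-edge leave two *gaps*, and any common neighbour of its ends contains one of them.

Two $H$-edges $ab,cd$ form a *square* if they induce $C_4$ in $G$. The four arcs then cover the circle. Consequently:

> **(S)** No vertex is nonadjacent to all of $a,b,c,d$. If $u\perp a,c$ and $v\perp b,d$, then $u\perp v$.

Facts about boundedly many arcs also hold in every large obstruction, since its small induced subgraphs have models.

## 2. Reduction to comparability graphs

Assume that $G$ has no universal vertex, as is true of every obstruction.

For $S\subseteq V$, let $S^\perp=\{v: v\perp s\text{ for all }s\in S\}$. The *halves* are the sets $v^\perp$ and $v^{\perp\perp}=\{w:N[w]\subseteq N[v]\}$, for $v\in V$. They are nonempty, $h\mapsto h^\perp$ is an inclusion-reversing involution on them, and $v\in h$ implies $v^{\perp\perp}\subseteq h$.

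Two vertex sets *meet* if they contain vertices $u$ and $u'$, respectively, with $u\sim u'$. For halves that do not meet we write $h\perp h'$; this means $h\subseteq h'^\perp$.

Halves are a set-theoretic form of the circular completion in [6]. The construction below also draws on normalized models [9] and on McConnell's flipping [12].

Fix a vertex $z$ of minimum degree, and put $D=z^\perp$. Since $z^{\perp\perp}$ consists of twins of $z$, a half not containing $z$ contains no vertex of $z^{\perp\perp}$. Call such a half *inner* if it lies in $D$, and a *ray* otherwise. Rays are incomparable with $D$, and $x^\perp$ is a ray whenever $x$ is.

Define a graph $G^*$. Its *nodes* are the inner halves, the rays, and the vertices of $D$, which we call *points*. Its edges join:

- two incomparable halves;
- a point $u$ and a half $h$ with $u\in h^\perp$;
- two points $u\perp u'$.

Two nodes *touch* if they are equal or nonadjacent. Every transitive orientation $<$ obeys the following rule.

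> **(R)** If $f,f'$ touch and are both adjacent to $g$, then $f<g\iff f'<g$. Hence, if $f<g<f'$, every walk of successively touching nodes from $f$ to $f'$ contains a node touching $g$.

**Theorem 2.** *$G$ is a circular-arc graph if and only if $G^*$ is a comparability graph.*

We need the forward direction in a local form. A set $V'\subseteq V$ *supports* a set $Q$ of nodes if it contains:

- for each half $h\in Q$, a vertex $v$ with $h\in\{v^\perp,v^{\perp\perp}\}$;
- a witnessing pair $u\sim u'$ for any two, possibly equal, of the following sets that meet: $\{z\}$, $D$, the points of $Q$, and $h,h^\perp$ for $h\in Q$.

Every $Q$ has a support of size $O(|Q|^2)$.

**Lemma 3.** *If $V'$ supports $Q$, every model of $G[V']$ yields a transitive orientation of $G^*[Q]$.*

*Proof.* For $h\in Q$, consider the union of the arcs of $h\cap V'$ and the union of those of $h^\perp\cap V'$. They are disjoint and one is connected, so they span two disjoint arcs. Cut the circle at the midpoints of the two gaps between these, and let $[h]$ be the piece containing the arcs of $h$.

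If $h\subseteq h'$, the first spanned arc grows and the second shrinks, so $[h]\subseteq[h']$. If $h\not\subseteq h'$, a witnessing pair gives $[h]\not\subseteq[h']$. A point's arc intersects $[h]$ exactly when the point touches $h$.

Since $h^\perp$ meets $z$ and $h$ meets $D$, the arc $[h]$ neither contains nor lies in the arc $z$. Unroll the circle to a line and fix one lift $J$ of the complement of $z$. Every node has a unique lift intersecting $J$. Touching halves have nested lifts, and the lift of a point intersects exactly the lifts of the nodes it touches.

For adjacent nodes, put $f<g$ if both endpoints of the lift of $f$ precede the corresponding endpoints for $g$. Suppose $f<g<f'$. Then the lifts of $f$ and $f'$ are ordered in this way too, and they are disjoint if either node is a point. Thus $f,f'$ are adjacent and $f<f'$. ∎

*Proof of Theorem 2.* Lemma 3 gives one direction. For the other, let $<$ be a transitive orientation of $G^*$.

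**Left and right rays.** Divide the rays into *classes*, the connected components under comparability. By (R), whether $x<D$ depends only on the class of $x$. The same holds for whether $x<x^\perp$: for rays $x\subset x'$, pass through the incomparable pair $x',x^\perp$. Hence $\perp$ pairs each class with a different class.

A class is *loaded* if one of its rays contains a vertex of $D$. If $u\in x\cap D$, then (R), applied along $x\supseteq u^{\perp\perp}\subseteq D$, gives
$$x<x^\perp\iff D<x^\perp.$$
So if two paired classes are both loaded, exactly one precedes $D$.

Consider the rays in those pairs of classes in which neither class is loaded. They are adjacent to all other halves and to no point, so they form a module. Orient all edges leaving this module like those of one member. This preserves transitivity. After reversing $<$ if necessary, all these rays follow $D$.

Label a loaded class *left* if it precedes $D$, and *right* otherwise. Label the remaining classes so that paired classes have opposite labels. Let $\mathcal J$ consist of the inner halves and the left rays, and let $\mathcal J_0$ consist of the left rays in unloaded classes. Then $D<x^\perp$ for every $x\in\mathcal J_0$.

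Members of $\mathcal J_0$ are incomparable with all members of $\mathcal J\setminus\mathcal J_0$. Define a transitive orientation $\prec$ of the incomparable pairs in $\mathcal J$ as follows:

- outside $\mathcal J_0$ it equals $<$;
- $\mathcal J_0$ precedes everything else;
- within $\mathcal J_0$, put $x\prec x'$ if $x^\perp<x'^\perp$.

A left ray precedes every inner half incomparable with it. Any two left rays meet, since $x\subseteq x'^\perp$ would give them opposite labels.

**Monotonicity.** Write $g\ll g'$ if $g\perp g'$ and $g\prec g'$. In that case $g'$ is inner. We claim, for $g\ll g'$ and $f\in\mathcal J$:

(a) If $f$ meets $g$ and is incomparable with $g'$, then $f\prec g'$.

(b) If $f$ meets $g'$ and is incomparable with $g$, then $g\prec f$.

In (a) we may assume that $f$ is inner. If $g$ is inner, apply (R) through a point of $g$ that meets $f$. If $g$ is a ray, then $g^\perp\supseteq g'$ lies in a loaded right class. So $D<g^\perp$, whence $f<g^\perp$ and $f<g'$.

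For (b), first let $f\notin\mathcal J_0$. The claim holds by definition if $g\in\mathcal J_0$. Otherwise apply (R) through a point of $g'$ that meets $f$.

Now let $f\in\mathcal J_0$. Every point touches $f^\perp$, and $D<f^\perp$ gives $g'<f^\perp$. If $g$ were inner, a point of $g$ would give $f^\perp<g'$. So $g$ is a ray, and $g'\subseteq g^\perp$ gives $g^\perp<f^\perp$. This proves (b) if $g\in\mathcal J_0$.

Otherwise some ray $x$ in the class of $g$ contains a point $u$. The class of $g^\perp$ contains $x^\perp$ but not $f^\perp$, so $x^\perp<f^\perp$. This class is loaded and right, so $D<x^\perp$. By (R), $u<x^\perp$ and then $f^\perp<x^\perp$, a contradiction.

**The model.** The relations $L={\prec}\cup{\supsetneq}$ and $R={\prec}\cup{\subsetneq}$ are linear orders on $\mathcal J$, since each is a tournament formed from two transitive relations. By (a), (b) and transitivity, $g\ll g'$ persists when $g$ moves down in $R$ or $g'$ moves up in $L$.

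We can therefore interleave left endpoints, ordered by $L$, with right endpoints, ordered by $R$, so that $g$ ends before $g'$ starts exactly when $g\ll g'$. The resulting intervals represent both inclusion and $\perp$ on $\mathcal J$.

For each vertex $v$, exactly one of $v^{\perp\perp},v^\perp$ belongs to $\mathcal J$. Close the line to a circle. Give $v$ the interval of $v^{\perp\perp}$ in the first case, and the complement of the interval of $v^\perp$ in the second.

Adjacency is correct whenever one of the two vertices is of the first kind. Two vertices $u,v$ of the second kind are adjacent, as required: otherwise $u^{\perp\perp}\subseteq v^\perp\in\mathcal J$, which would put $u^{\perp\perp}$ in $\mathcal J$. ∎

## 3. The coarse structure of a large obstruction

In Sections 3–6, $G$ is a sufficiently large obstruction. All $O(1)$ bounds are absolute.

**Sides in a ladder.** In a model, rungs $i$ and $i+1$ form a square. Set $\sigma_i=\text{left}$ if $x_i,y_{i+1},y_i,x_{i+1}$ occur clockwise, and $\sigma_i=\text{right}$ otherwise. We treat left and right as opposite signs.

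By adding the arc of a lower $x_j$ to the $x$-arcs under consideration, we may assume that they contain the bottom of the circle and that the $y$-arcs avoid it. Then $\sigma_i$ is the side on which $y_{i+1}$ sticks out of the complement $I_i$ of $x_i$. As $y_{i+1}\subset I_{i+1}$, the interval $I_{i+1}$ extends beyond $I_i$ on that side. So $y_{i+2}\subset I_i$ can stick out of $I_{i+1}$ only on the other side:
$$\sigma_{i+1}=-\sigma_i.\tag{1}$$
Near the lower end of the ladder, the same argument applies upside down.

**Proposition 4.** *We have $V=Z\cup S$, where $|Z|=O(1)$ and one of the following holds.*

**(I)** *There is an $H$-edge $zz'$ such that, for $U=\{z,z'\}^\perp$ and the clique $K=\{k:k^\perp\subseteq U\}$, the set $S$ is a shortest path in $\Gamma(G[U\cup K],K)$ between two vertices of $U$.*

**(II)** *$H[S]$ is a disjoint union of $O(1)$ paths.*

**(III)** *$S$ is a ladder with $N[x_j]\subseteq N[x_i]$ and $N[y_i]\subseteq N[y_j]$ whenever $j\le i-2$. For all but $O(1)$ indices $k$, every model of $G-\{x_k,y_k\}$ has $\sigma_{k-2}=\sigma_{k+1}$.*

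In (I), vertices of $K$ are adjacent to $z$ and $z'$. So $K$ is disjoint from $U$, and is indeed a clique.

Let $F$ be a smallest induced non-comparability subgraph of $G^*$. By Lemma 3, every support of $F$ equals $V$, so $F$ is large.

A *fan* consists of an induced path $g_0\dots g_{m+1}$ and either

- one further vertex $a=a'$, adjacent exactly to $g_1,\dots,g_m$; or
- two further vertices $a,a'$, adjacent or not, where $a$ is adjacent to the whole path except $g_0$, and $a'$ to the whole path except $g_{m+1}$.

**Gallai's theorem [7].** *Apart from finitely many small graphs, the minimal non-comparability graphs are:*

1. *odd cycles, and fans in which $m$ is odd if and only if $aa'$ is an edge;*
2. *complements of cycles, and complements of fans extended by a vertex $g$ adjacent exactly to $a,a'$.*

For a node $d$ and $2\le s\le m-2$, let $F_s$ be the subgraph of $G^*$ obtained from $F$ by deleting $g_s,g_{s+1}$ and adding $d$. It is smaller than $F$, so it has a transitive orientation.

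### 3.1. $F$ is of the first kind

**Almost all nodes form one run of halves.** Suppose three points of the path or cycle are at mutual distance at least three. Each has a neighbour touching the other two. Apply Lemma 3 to these six nodes. Two of the points have their neighbours on the same side, say the right. The neighbour of the point that ends later then misses both points, a contradiction. So there are $O(1)$ points.

A half comparable with two incomparable halves contains both or lies in both. Hence in a run of at least four consecutive halves, read in a suitable direction, $g_i\subset g_j$ for $j\ge i+2$. No point can follow the large end $g_j$ of such a run, because it would also be adjacent to $g_{j-2}$.

This excludes the cycle: without points, its complement would be transitively oriented by inclusion. Nor can there be two maximal runs of at least four halves. All halves of one would lie inside all halves of the other, and a point bordering the latter would be adjacent to the entire former run.

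Thus $F$ is a fan, and all but $O(1)$ of its nodes form an increasing run of halves. Call this run, minus twelve nodes at each end, the *middle*.

**Signs.** Consider a transitive orientation of an induced subgraph of $G^*$ containing $a,a',g_0,g_1,g_m,g_{m+1}$. For each path edge present, put $\varepsilon_i=(-1)^i$ if $g_i<g_{i+1}$, and $\varepsilon_i=-(-1)^i$ otherwise.

By (R), consecutive signs agree. Also $\varepsilon_0$ determines the orientation of all edges $ag_i$, and $\varepsilon_m$ that of all edges $a'g_i$. The nodes $a,a'$ are on the same side of $g_1$ if they touch, and on opposite sides if they are adjacent. The parity condition therefore gives $\varepsilon_0\ne\varepsilon_m$.

**Claim 5.** *Suppose a node $d$ is adjacent to a middle node $g_i$ and touches $g_{i'}$, where $|i-i'|=1$. Then the indices of its neighbours on the path differ by at most two.*

*Proof.* First suppose all these neighbours lie within distance six of $g_i$. Let $g_j,g_k$ be the first and last, and suppose $k-j\ge3$. Through $d$, the orientation of $g_{j-1}g_j$ determines that of $g_kg_{k+1}$. But their signs agree in $F_2$ and differ in $F_{j+1}$.

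Otherwise, by symmetry, $d$ has a neighbour $g_j$ with $j<i-6$. Orient $F_{i-4}$ and $F_{i+3}$ with the same $\varepsilon_0$. They agree on the path $g_0\dots g_j$. They disagree on $g_ig_{i'}$, hence on $dg_i$, and hence on every edge $dg_k$ with $k\le j$.

If $d$ touches some $g_k$ with $k<j$, take the last one. Then $g_kg_{k+1}$ determines $dg_{k+1}$, a contradiction. So $d$ is adjacent to $g_0$. If $d$ touches $a$, then $ag_i$ determines $dg_i$. Otherwise $ag_{i'}$ determines $ad$, which determines $dg_0$. Both cases are contradictory. ∎

**Extracting a ladder.** For middle indices, choose $x_i\in g_i$ and $y_{i+1}\in g_{i+1}^\perp$ with $x_i\sim y_{i+1}$.

The node $x_i^{\perp\perp}\subseteq g_i$ is incomparable with $g_{i+1}$. By Claim 5, it is comparable with each middle $g_j$ with $j\le i-2$. It must contain $g_j$, since $g_j\subset g_{i+1}$.

The vertex $y_{i+1}$ is not a point. If it were, it would touch $g_i$ and be adjacent to $g_{i+1}$ and $g_{i-2}$. Hence $y_{i+1}^\perp$ is a node that contains $g_{i+1}$ and is incomparable with $g_i$. Claim 5 applies to it in the same way. Altogether,
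$$g_j\subseteq x_i^{\perp\perp}\subseteq g_i\subseteq y_i^\perp\subseteq g_k\qquad(j\le i-2,\ k\ge i+2).$$

These inclusions give the nested neighbourhoods in (III), and $x_i\perp y_j$ for $j=i$ or $j\ge i+2$. For $i>j$, they show that $x_i$ inherits the neighbour $y_j$ from $x_{j-1}$. After discarding a few indices at each end, the nested neighbourhoods also make the $x$'s and the $y$'s cliques. We obtain a ladder $S$, indexed by $p,\dots,q$.

Let $Z$ contain $x_p,y_q$ and support $a,a'$ and all $g_i$ with $i\le p+3$ or $i\ge q-3$. Take a model containing $Z$ and the first and last four rungs. For $i\in\{p+2,q-3\}$, both $[g_i]$ and $[g_{i+1}]$ contain $x_p$ and miss $y_q$, while
$$x_i\cap y_{i+1}\subseteq[g_i]\setminus[g_{i+1}].$$
Thus $\sigma_i$ determines the orientation of $g_ig_{i+1}$, by the same rule for both indices.

Since $\varepsilon_0\neq\varepsilon_m$, the sign $(-1)^i\sigma_i$ differs at these two indices. By (1), $G[Z\cup S]$ has no model, so $V=Z\cup S$. If an interior rung $k$ disjoint from $Z$ is deleted, alternation must fail there, which means $\sigma_{k-2}=\sigma_{k+1}$. This is (III).

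### 3.2. $F$ is of the second kind

Now consecutive $g_i$ touch, and all of them are adjacent to $g$. If the complement of $F$ is a cycle, label it $g,a',g_0,\dots,g_{m+1},a$. The *middle* consists of the $g_i$ with $10\le i\le m-10$.

**Claim 6.**

1. *In every transitive orientation of an induced subgraph containing $g,a,a',g_0,g_1,g_m,g_{m+1}$, the node $g$ lies between $g_0$ and $g_{m+1}$.*
2. *If a touching walk on $k$ nodes, all adjacent to $g$, touches middle nodes $g_i$ and $g_j$, then $|i-j|\le k+1$.*
3. *A node $d$ touching $g$ and some middle node touches all middle nodes.*

*Proof.* (1) There is a touching walk from $g$ to $g_{m+1}$ that does not touch $g_0$, and symmetrically. Apply (R).

(2) Otherwise, replacing the nodes between $g_i$ and $g_j$ by the walk gives a smaller graph. By (1) and (R), it has no transitive orientation.

(3) Take middle indices $j\le k-2$. In $F_3$ and $F_{m-3}$, the node $g$ is not between $g_j$ and $g_k$, since the path between them is intact.

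Consider $F_{m-3}$. In the cycle case, the walk $g_j,\dots,g_0,a',g$ does not touch $g_k$. So $g_j$ is the median of $g,g_j,g_k$.

In the fan case, $g_k$ is the median. Otherwise $g_j$, and with it $g_0$, would lie between $g$ and $g_k$. But $a$ touches both of these and does not touch $g_0$.

In $F_3$ the roles of $j$ and $k$ are exchanged. So each of $g_j,g_k$ is the median in one of the two graphs. By (R), $d$ touches $g_j$ if and only if it touches $g_k$. ∎

The nodes adjacent to $D$ are exactly the rays. Apply part 3 or part 2 to $D$, according as $D$ touches $g$ or not. This shows that either no middle node is a ray, or all but at most three are. The latter holds whenever $g$ is a ray.

In each case below, $Z$ will support all nodes of $F$ except the interiors of $O(1)$ runs of middle nodes. We find $S$ such that, in any model of $G[Z\cup S]$, the two ends of each run lie on the same side of $g$. By Claim 6(1) no such model exists, so $V=Z\cup S$.

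**Case 1: some point $z'$ touches $g$ and is adjacent to all middle nodes.** Include $z'$ among the supported nodes. Each middle node lies on the same side of $z'$ as of $g$.

Suppose first that no middle node is a ray. Then every middle node lies in $U=\{z,z'\}^\perp$. Each lies within one component of the graph $\Gamma$ in (I): a half $v^{\perp\perp}$ is connected through $v$, and a half $k^\perp$ through $k\in K$. Consecutive middle nodes meet.

Take a shortest $\Gamma$-path $S$ from a vertex of the first middle node to a vertex of the last. In a model, each $k\in K$ contains a gap of $zz'$, so its non-neighbours lie in the other gap. Hence all vertices of $S\cap U$ lie in one gap of $zz'$. This gives (I).

Suppose instead that all but three middle nodes are rays. For a vertex $v$, write $M(v)=V\setminus(v^\perp\cup v^{\perp\perp})$. Put $M=M(z)$. Every ray contains a vertex of $M$, so:

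> $(*)$ For all but $O(1)$ middle indices $i$, the node $g_i$ is a half, and there are vertices $l_i\in g_i\cap M$ and $r_i\in g_i^\perp\cap M$.

**Case 2: there is no such point.** Then $g$ is a half, equal to $v^\perp$ or $v^{\perp\perp}$ for some $v$. By Claim 6(3), each point meeting $g$ touches all middle nodes. We prove $(*)$ with $M=M(v)$ if $g$ is inner, and with $M=M(v)\cap M(z)$ if $g$ is a ray.

For a middle half $g_i$, choose $l_i\in g_i\setminus g$ and $r_i\in g_i^\perp\setminus g^\perp$. The case assumption gives $r_i\notin D$. So $l_i^{\perp\perp}$ and $r_i^\perp$ are nodes that touch $g_i$ and are adjacent to $g$.

Suppose $g$ is a ray. Then almost all $g_i$ are rays. The nodes $D$ and $g^\perp$ are adjacent to $g$. By Claim 6(2), they touch $l_i^{\perp\perp}$ or $r_i^\perp$ for only $O(1)$ indices. For the other indices, $l_i\notin D\cup g^\perp$ and $r_i\notin g$. This proves $(*)$.

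Suppose $g$ is inner, and take a point $u\in g$. It touches all middle nodes, so none of them is a point. Also $r_i\notin g$, because $g\subseteq D$.

Assume $l_i\in g^\perp$ for three indices at mutual distance at least four. By Claim 6(2), the three nodes $l_i^{\perp\perp}$ are pairwise adjacent, and any two are joined by a touching walk $l_i^{\perp\perp},g_i,u,g_j,l_j^{\perp\perp}$ that does not touch the third. By (R), these seven nodes have no transitive orientation. This contradicts the choice of $F$ and proves $(*)$.

**From $(*)$ to (II).** For every vertex $v$, some set of at most two vertices of $v^\perp$ dominates $M(v)$. Otherwise take three members of a minimal dominating subset of $v^\perp$, together with their private neighbours in $M(v)$. In a model of these vertices and $v$, each private neighbour intersects the nearest of the three arcs on one side of $v$ or the other. This is impossible. Put these dominating sets, for the vertices defining $M$, into $Z$.

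The *reference arcs* are $z$ when $M(z)$ is used, and $[g]$ when $M(v)$ is used. In a model containing $Z$, every vertex of $M$ contains an endpoint of each reference arc. Two nonadjacent vertices of $M$ contain different endpoints. If $H[M]$ has an odd cycle, a shortest one can therefore serve as $S$. Moving one of its vertices to $Z$ gives (II).

So assume $H[M]$ is bipartite. The indices satisfying $(*)$ form $O(1)$ runs. Within a run, $l_i$ and $l_{i+1}$ have the common $H$-neighbour $r_i$ or $r_{i+1}$. Thus the vertices $l_i,l_j$ at the ends of a run are joined by an even walk in $H[M]$. Put them, and $r_i,r_j$, into $Z$.

If $S\subseteq M$ connects each such pair in $H$, then $[g_i]$ and $[g_j]$ contain the same single endpoint of each reference arc. These data determine the side of $g$ on which a node lies:

- In Case 1, the endpoint of $z$ determines the side of $z'$.
- In Case 2 with $g$ inner, the endpoint of $[g]$ determines the side of $g$.
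- In Case 2 with $g$ a ray, the endpoint of $z$ decides if it differs from the one in $[g]$. Otherwise the lifts overlap, and the endpoint of $[g]$ decides.

Build $S$ by taking the $O(1)$ end vertices in turn, joining each by a shortest path in $H[M]$ to the part already built whenever possible. Only the last new vertex of such a path has $H$-neighbours in the earlier part. Moving these vertices into $Z$ gives (II). This proves Proposition 4. ∎

In the next three sections, a *window* is a stretch of a long path or ladder, reindexed by $-100,\dots,100$. We find a listed induced subgraph containing a window. By Section 7 it has no model, so it equals $G$.

## 4. Case (I): twisted cycles

**Regions.** Let $K$ be a clique of non-universal vertices in a circular-arc graph, and let $\Gamma$ be the associated graph from (A). Fix a model. For $v\notin K$, let $I_v$ be its arc. For $k\in K$, let $I_k$ be the smallest arc disjoint from $k$ that contains all its non-neighbours. We may replace $k$ by the complement of $I_k$.

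The endpoints of $I_k$ belong to non-neighbours of $k$. It follows that
$$uv\in E(\Gamma)\ \Longrightarrow\ I_u\cap I_v\neq\emptyset\ \Longrightarrow\ \operatorname{dist}_\Gamma(u,v)\le3.\tag{2}$$
So different components of $\Gamma$ occupy disjoint connected regions, which can be permuted and reflected.

A long path or cycle of $\Gamma$ has a *standard drawing*. Place the vertices outside $K$ in order as short arcs, overlapping exactly when they are adjacent. Let $I_k$ span the $\Gamma$-neighbours of $k$.

**A clean window.** Assume (I), and let $w\notin S$. If $w\in U$, it has at most three $\Gamma$-neighbours in $S$.

Otherwise $w$ is adjacent to all of $K$. Take a model of $G[S\cup\{w\}]$ and form the arcs $I_v$ for $G[S]$. By (2), the endpoints of $w$ lie in only $O(1)$ of them. Along a subpath whose arcs avoid these endpoints, $w$ is adjacent to all or none of the vertices in $U$.

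Hence there is a window $v_{-100},\dots,v_{100}$ such that each vertex outside $S$ is adjacent either to the whole window or to exactly its $K$-vertices. Redefine $K$ as $K\cap S$ together with the vertices of the first kind.

This is a clique. The new vertices are not in $U$, and they are pairwise adjacent because $K_{2,3}$ has no model. In $\Gamma=\Gamma(G,K)$, the window has no neighbours outside $S$.

**Closing the path.** Choose $p\in[-25,-20]$ with $v_p\notin K$ such that $v_{p+1}\notin K$ or $v_{p-1}\in K$. This is possible because $K$ is independent in $\Gamma$. Choose $q\in[20,25]$ symmetrically. Let $G_0=G-\{v_i:p<i<q\}$.

Take a model of $G-v_0$, and put $\Omega=\bigcup_{v\in G_0}I_v$. The connected set $\bigcup_{p<i<0}I_{v_i}$ intersects $\Omega$. By (2) it is not contained in $\Omega$, so it contains a boundary point of $\Omega$.

This point is an endpoint of some $u\in G_0-K$. Adjacency forces $u=v_p$, unless $v_{p+1}\in K$ and $u=v_{p-1}$, which our choice excludes. So an endpoint of $v_p$, and likewise one of $v_q$, lies on the boundary of $\Omega$.

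Suppose $v_p,v_q$ lie in different components of $\Gamma[G_0]$, or that $\Gamma[G_0]$ is connected. We can then arrange the regions so that these two endpoints bound one free arc. Draw the missing subpath there in the standard way. If $v_{p+1}\in K$, no remaining arc outside $K$ intersects $v_p$, so no unwanted containment arises; the same holds at $v_q$. This gives a model of $G$, a contradiction.

Therefore $\Gamma[G_0]$ has a $v_p$–$v_q$ path and also another component. That component contains a vertex $c\notin K$, since $G$ has no universal vertex. A shortest such path, the deleted subpath and $c$ form a twisted cycle.

## 5. Case (II): fences

**A clean window.** Take a long path of $H[S]$, omitting an end, and model it together with a vertex $w\in Z$. Path edges three or more steps apart form squares, so their closed gaps are disjoint. Thus the endpoints of $w$ lie in the closed gaps of only $O(1)$ edges.

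Along a subpath avoiding these edges, $w$ either contains a gap of every edge or lies inside every second arc. So there is a window $p_{-100},\dots,p_{100}$ in which each vertex off the path has as its $H$-neighbours either none, exactly the even, or exactly the odd vertices.

Let $X$ and $Y$ be the sets of vertices of the second and third kind. By (S), $X\perp Y$. Put $H_0=H-X-Y$.

A connected induced subgraph of $H_0$ is *regular* if it has a bipartition $(L,R)$, with its even window vertices in $L$, such that the $H$-neighbourhood in $X\cup Y$ equals $X$ for each vertex of $L$ and $Y$ for each vertex of $R$. A *piece* is a component of $H_0-\{p_{-3},\dots,p_3\}$ that has an edge.

A model of $G-p_0$ is *tidy* if $p_{-2}$ and $p_2$ contain all arcs of $Y$, and $p_{-1}$ and $p_1$ contain all arcs of $X$. Enlarging these four arcs makes any model tidy. They form a square. Put
$$\alpha=p_{-2}\cap p_1,\qquad \beta=p_2\cap p_{-1}.$$

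**Claim 7.** *In every tidy model there is a piece each of whose arcs has one endpoint in $\alpha$ and one in $\beta$. This piece is regular.*

*Proof.* Call $w\notin Y\cup\{p_{-2},p_2\}$ *trapped* if $w\subseteq p_{-2}\cup p_2$. A trapped vertex is different from $p_{\pm1}$ and adjacent to both. So it has endpoints in $\alpha$ and $\beta$, and contains $p_{-2}\cap p_2$. If it has no $H_0$-neighbour, enlarge it to slightly more than $p_{-2}\cup p_2$.

Suppose no trapped vertex remains. Draw $p_0$ as slightly less than $p_{-2}\cup p_2$, and redraw $p_{\pm1}$ as the complement of $p_0\cup p_{\pm2}$. This is a model of $G$, a contradiction.

So some trapped vertex has an $H_0$-neighbour. It is not $p_{\pm3}$, and hence lies in a piece. All vertices of that piece are adjacent to all four arcs of the square. If one has its endpoints in $\alpha$ and $\beta$, so do its $H_0$-neighbours in the piece.

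Let $L$ consist of the arcs of the piece containing $p_{-2}\cap p_2$, and $R$ of those containing $p_{-1}\cap p_1$. This bipartition has the required adjacencies to $X\cup Y$. Finally, $p_4\notin R$, since otherwise $p_3\subseteq p_{-2}$, contrary to $p_3\sim p_{-1}$. Similarly $p_{-4}\notin R$. ∎

**Claim 8.** *No regular piece contains exactly one of $p_{-4},p_4$.*

*Proof.* Suppose a regular piece $\mathcal D$ contains $p_4$ but not $p_{-4}$. Let $\mathcal D'=\mathcal D\cup\{p_1,p_2,p_3\}$, with bipartition $(L,R)$. In a tidy model, enlarge $p_{-3}$ to almost the complement of $p_{-4}\cup p_{-2}$. It then intersects a gap $\gamma$ of $p_{-2}p_{-1}$.

The $L$-arcs contain one gap of $p_{-2}p_{-1}$, and the $R$-arcs contain the other. Their endpoints therefore form two sequences. In at least one sequence, $p_4$ extends beyond $p_2$, because $p_4\sim p_1$.

Squeeze that sequence into the extreme tip of $p_{-1}$ next to $\gamma$. Squeeze the other into the tip of $p_{-2}$ next to the other gap. Do this so that the $L$-arcs approximate $p_{-2}\cup\gamma$ and the $R$-arcs approximate its complement.

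This is again a tidy model. Adjacencies to $X$, $Y$ and $p_{-3},p_{-2},p_{-1}$ are correct by construction. Every other vertex outside $\mathcal D'$ intersects both $p_{-2}$ and $p_{-1}$, and hence all the new arcs.

Now $\mathcal D$ is the only piece that can have endpoints in $\beta$, but $p_4$ has none there. This contradicts Claim 7. ∎

If the piece in Claim 7 contains both $p_{\pm4}$, we obtain an induced even cycle, which is (B1). Otherwise it contains neither. It then supplies a regular edge $cc'$ outside the component $\mathcal C$ of $p_0$ in $H_0$.

If $\mathcal C$ is not bipartite, a shortest odd cycle together with $cc'$ gives (B2), which has no model for any length of the cycle. If $\mathcal C$ is bipartite and $p_0$ lies on a cycle, a shortest such cycle gives (B1).

In the remaining case, Claim 8 shows that each side of $p_0$ in $\mathcal C$ contains a vertex with the wrong neighbourhood in $X\cup Y$. Join a nearest such vertex on each side to $p_0$ by a shortest path. This yields an induced path $P$ whose interior is regular. Choose $x,y\in X\cup Y$ having the wrong adjacency to its first and last vertex, respectively.

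The first and last edges of $P$ form a square. If $x$ is closed, it lies in a gap of the first edge, and so inside one arc of the last edge. Its adjacency to the last vertex is then correct. For the same reason, $x\perp y$ if both are closed.

So if one of $x,y$ is wrong at both ends, it is open at both, and we obtain (B4). Otherwise, since $X\perp Y$, we obtain (B3).

## 6. Case (III): framed ladders

By the nested neighbourhoods, there is a window in which every vertex off the ladder is adjacent to all or none of the $x_i$, and to all or none of the $y_i$. Choose it so that every model of $G_0=G-\{x_0,y_0\}$ satisfies
$$\sigma_{-2}=\sigma_1.\tag{3}$$

Let $T$ consist of the $y_j$ with $j\ge1$ and the vertices off the ladder that are nonadjacent to the window's $x$'s. Define $B$ symmetrically. By (S) and the nested neighbourhoods, $T\perp B$.

Let $W^+$ consist of the other vertices of $G_0$ whose non-neighbours in $G_0$ all lie in $T$. Define $W^-$ in the same way using $B$, and let $C$ be the rest. Then $x_i\in W^+$ and $y_{-i}\in W^-$ for $i\ge1$.

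Fix a model of $G_0$. The arcs of $T$ have connected union, and so do those of $B$. Choose a left point $\lambda$ and a right point $\rho$ that separate these unions into an upper and a lower semicircle. Enlarge the arcs of $W^+$ to contain the lower semicircle, and those of $W^-$ to contain the upper one.

Each $c\in C$ intersects both unions, so it contains $\lambda$ or $\rho$. If it contained both, its non-neighbours would all lie in $T$ or all in $B$. So $c$ has a well-defined *side*, and nonadjacent vertices of $C$ have opposite sides.

Moreover $C\ne\emptyset$. Otherwise, reflecting the upper semicircle would violate (3).

### The ends of the ladder

A vertex of $T$ is *special* if it has a non-neighbour in $T\cup C$. For $x\in W^+$ and $y\in T$, draw an arrow $x\to y$ if $x\sim y$, and $y\to x$ otherwise.

**Claim 9.** *A special vertex is reachable from $y_1$.*

*Proof.* Suppose not, and let $L\subseteq W^+$ and $R\subseteq T$ be the reachable sets. Then $R$ is a clique of intervals in the upper semicircle, so they share a point. Every arc of $L$ misses this point, since it has a non-neighbour in $R$. Thus the endpoints of $L\cup R$ form a left and a right sequence.

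Vertices of $T\setminus R$ are adjacent to all of $R$ and to none of $L$. The reverse holds for $B$. All other vertices outside $L\cup R$ are adjacent to all of $L\cup R$.

The arcs of $B\cup\{x_1\}$ and those of $(T\setminus R)\cup\{y_1\}$ have disjoint connected unions. Squeeze the two sequences into the two gaps between these unions, exchanging left and right. This gives a model in which $\sigma_1$ has changed and $\sigma_{-2}$ has not, contrary to (3). ∎

Take a shortest directed path to a special vertex, and rename it
$$y_1\to x_1\to y_2\to\dots\to y_n\to x_n\to t.$$
It follows the original ladder through the window. The absence of shortcuts says exactly that its pairs $x_iy_i$ form a ladder. Do the same at the bottom. Together with $x_0,y_0$, these two ladders form one ladder, and every vertex of $C$ is adjacent to all of it.

Special vertices of $T$ are adjacent to all its $y_i$, and to no $x_i$ except possibly $x_n$. Call those adjacent to $x_n$ *exits*. As in (1), all exits stick out of the complement $I_n$ of $x_n$ on the same side, $\sigma_{\rm top}=-\sigma_{n-1}$. They intersect $y_n$, so they all contain the endpoint $o$ of $I_n$ on that side. The other special vertices lie inside $I_n$.

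Say that $c\in C$ is *tied to the top with length $k\le3$* if $H$ has an induced path consisting of an exit, then $k-1$ special non-exits, then $c$. Define bottom ties and $\sigma_{\rm bot}$ symmetrically.

**Claim 10.**

1. *A vertex tied to the top with length $k$ has side $(-1)^k\sigma_{\rm top}$.*
2. *Suppose there is no top tie of length one. Then every $c\in C$ with a non-neighbour in $T$ is tied to the top. Moreover, every $H$-edge in $C$ has one end tied with length two, and its other end is adjacent to both top vertices of that tie.*

*Proof.* Say $\sigma_{\rm top}$ is left.

(1) For a path $t,c$, a left arc $c$ would contain $o$ on its way to $y_n$. For a path $t,w,c$, the arc $w$ lies to the right of $t$, so a right arc $c$ would cover $w$ on its way to $t$. For a path $t,w,s,c$, a left arc $c$ would cover $t\cap s$ on its way to $w$.

(2) Fix an exit $t$ and a non-neighbour $w\in T$ of it. Then $w$ is a special non-exit. Let $c\perp s\in T$. If $c\perp w$ or $s\perp t$, there is a tie of length two. Otherwise $c$ is a right arc, as in (1). It covers $w$ on its way to $t$, so $s\perp w$, and $t,w,s,c$ is a tie.

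For an $H$-edge in $C$, both ends intersect $t$. The right end covers $w$, so the left end misses $w$. ∎

### The frame

We first find a framed ladder without regard to parity. If some vertex is tied to both ends, we have (C1) with $q=1$. Assume this does not happen.

If neither end has a tie of length one, take any $c\in C$. By Claim 10(2), it cannot have non-neighbours in both $T$ and $B$. So it lies in an $H$-edge of $C$, and we get (C1) with $(k,q,k')=(2,2,2)$.

If exactly one end, say the top, has a tie $t,c$ of length one, then $c$ has no non-neighbour in $B$. So it lies in an $H$-edge of $C$, and Claim 10 gives (C1) with $(1,2,2)$.

It remains to consider a top tie $t\perp c$ and a bottom tie $t'\perp d$. Here $t\sim d$ and $t'\sim c$. If an $H$-edge of $C$ joins a non-neighbour of $t$ to a non-neighbour of $t'$, we get (C1) with $(1,2,1)$. Assume not, so that $c\sim d$. If $c,d$ have a common non-neighbour in $C$, we get (C1) with $(1,3,1)$. Assume this fails too.

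By the definition of $C$, there are $c'\in C\cup B$ and $d'\in C\cup T$ with $c\perp c'$ and $d\perp d'$.

- If $c'\in C$, our assumptions and Claim 10(1) give $c'\sim t,t',d$.
- If $c'\in B$, then $c'$ is not an exit and $c'\sim t'$, since $c$ is not tied to the bottom. If also $c'\sim d$, extend the ladder downwards by the rung $t'd$, and use $c'$ as the new $t'$. This gives (C1) with $(1,1,1)$. So we may assume $c'\perp d$.

The symmetric statements hold for $d'$. Three cases remain.

- If $c',d'\in C$, then $c'\sim d'$. Otherwise $t,c,c',d',d,t'$ would induce $C_6$ in $H$, whose complement has no model [13]. This gives (C2).
- If $c'\in B$ and $d'\in T$, we have (C3).
- Otherwise, by symmetry, $c'\in B$ and $d'\in C$. The arc $t$ contains the upper gap of $dd'$, so $c$ contains the lower gap. Hence $c'$ does not lie in a gap of $dd'$, and $c'\sim d'$. This gives (C4).

### Parity

Consider any framed ladder with $m$ rungs, of either parity, and a model of it with a central rung deleted. The semicircles, the sides and Claim 10(1) apply to this graph as they did to $G_0$.

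In (C1), sides alternate along the cross vertices, so
$$\sigma_{\rm top}=(-1)^{k+q+k'-1}\sigma_{\rm bot}.\tag{4}$$

In (C2)–(C4), each semicircle has a point missed by both $c$ and $d$. In the upper one, use $s$, or the upper gap of the cross $H$-edge at $d$, which lies inside $t$. The lower one is similar. Since $c\sim d$, they have the same side, so
$$\sigma_{\rm top}=\sigma_{\rm bot}.\tag{5}$$

For the framed ladder found in $G$, (1) and (3) give $\sigma_{\rm top}=(-1)^{m+1}\sigma_{\rm bot}$. Comparing with (4) and (5) yields exactly the parities in the table.

## 7. The listed graphs are obstructions

### Twisted cycles

In a model, the arcs $I_v$ of the cycle avoid the isolated vertex, so they are intervals on a line. Divide the cycle into four long paths. By (2), the four corresponding unions would represent $C_4$ by intervals, which is impossible.

After deleting the isolated vertex, the standard drawing is a model. After deleting any other vertex, it leaves room for the isolated one.

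### Fences

The graphs (B1) have no model by [13]. In (B2), the cycle vertices would alternately contain the two gaps of the extra edge, which is impossible.

Suppose (B3) or (B4) has a model. Each arc of $P$ contains one gap of $cc'$, according to its colour. Place $c$ in the south and $c'$ in the north, so that the path arcs with the colour of $c$ contain the western gap.

Each edge of $P$ has a northern and a southern gap. For two edges forming a square, both gaps of one lie clockwise of those of the other. Let $e_1,e_2,e_3$ be the first, a central and the last edge. Since consecutive edges have overlapping gaps, $e_2$ lies between $e_1$ and $e_3$.

If $x$ uses the colour of $c$, it misses $c$ and the western arc of $e_2$. It intersects the western arc of $e_1$ or lies in a gap of $e_1$. So the northern gap of $e_1$ is east of that of $e_2$.

If $x$ uses the other colour, the southern gap of $e_1$ is, by the same argument, west of that of $e_2$. Either way, $e_1$ is clockwise of $e_2$. The same holds for $e_3$, a contradiction.

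For minimality, draw $p_i$ as the western or eastern semicircle, according to its colour. Rotate it by $i\delta$ and shorten it by $\frac34\delta$ at both ends, for a small $\delta>0$. This models the complement of $P$, which settles (B1). Draw $c,c'$ as almost full semicircles rotated by $j\delta$, where $p_j$ is deleted or $j\in\{0,m+1\}$. Since complements of odd cycles are circular-arc graphs, this also settles (B2).

Draw $y$ near the pole at which the rotation advances its colour class. Use a tiny arc at angle $m\delta$ if $y$ is closed, and the arc from $(m-0.9)\delta$ to $m\delta$ if it is open. Draw $x$ symmetrically. If $x\sim y$, extend an open one to reach the other, around the side away from their colour class. In (B4), join them in this way into one arc.

This leaves a position for $cc'$ whenever a path vertex, $x$ or $y$ is deleted. If an end of $P$ is deleted, first move the corresponding small arc, or endpoint, slightly outwards. If $c$ is deleted, draw $c'$ as the complement of a shortest arc spanning its non-neighbours, and symmetrically.

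### Framed ladders

In a model, (1) gives $\sigma_{\rm top}=(-1)^m\sigma_{\rm bot}$. For the listed parities this contradicts (4) or (5).

For minimality, first draw the frame alone. Put the top arcs in the upper semicircle and the bottom arcs in the lower one, and let each cross arc contain $\lambda$ or $\rho$. Say that $t$ is *exposed* on a side if it is the first top arc from that side, and each cross arc missing $t$ contains the separating point on the other side. Define the same for $t'$.

The words below list endpoints from left to right in each semicircle. The arcs $c,d$ are left, and $e,f$ are right.

| | Upper | Lower |
|---|---|---|
| (C2) | $c\,e\,t\,d\,f\,t$ | $d\,f\,t'\,c\,e\,t'$ |
| (C3) | $c\,t\,d\,s\,s\,t$ | $d\,t'\,c\,s'\,s'\,t'$ |
| (C4) | $c\,t\,d\,e\,t$ | $d\,t'\,e\,c\,s'\,s'\,t'$ |

In (C1), let the cross vertices alternate sides. For a tie to a left vertex $c$, use
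$$c\,t\,t,\qquad t\,c\,t\,w\,w,\qquad w\,w\,t\,c\,s\,s\,t$$
for lengths one, two and three, respectively. For a right vertex use the mirror image. Put the other cross endpoints inside $t$, with all left arcs ending before the right arcs begin. In every case, each of $t,t'$ is exposed on some side.

Now draw $x_i,y_i$ as almost complementary lower and upper arcs. Their boundary points are near $\lambda,\rho$, at height $(i+1)\delta$ on side $\sigma_i$ and $(i-1)\delta$ on the other side, where the $\sigma_i$ alternate.

If $t$ is exposed on side $\sigma_m$, move that boundary of the last rung just into $t$. If $t'$ is exposed on side $-\sigma_1$, treat the first rung likewise. These two conditions suffice for a model.

If a ladder vertex is deleted, raise the rungs above the break and restart the alternation there. Both conditions can then be met. If $t$ or $t'$ is deleted, only one condition remains.

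After deleting any other frame vertex, inspection of the table in Section 1 shows that one of the following holds, up to exchanging top and bottom.

- **Each cross vertex has only top or only bottom non-neighbours.** Enlarge the cross arcs to contain both $\lambda$ and $\rho$. The upper semicircle can then be reflected independently.
- **Each non-neighbour of $t$ in the frame is a bottom vertex, or a cross vertex whose non-neighbours are exactly the top vertices.** Enlarge those cross arcs over the lower semicircle, and enlarge $t$ over all top arcs. Then $t$ is exposed on both sides.

Specifically, the second alternative covers (C2)–(C4), and the deletion of a path-neighbour of $t$ or $t'$ in (C1). The first covers the other deletions in (C1). In both alternatives the two conditions can be met.

Thus every listed graph with at least 50 vertices is an obstruction. Together with Proposition 4 and Sections 4–6, this proves Theorem 1. ∎

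## References

1. F. Bonomo, G. Durán, L. N. Grippo, M. D. Safe. Partial characterizations of circular-arc graphs. *J. Graph Theory* 61 (2009).
2. Y. Cao, J. Derbisz, T. Krawczyk. Characterization of chordal circular-arc graphs: I. Split graphs. arXiv:2403.01947.
3. Y. Cao, T. Krawczyk. Characterization of circular-arc graphs: II. McConnell flipping. arXiv:2408.10892.
4. Y. Cao, T. Krawczyk. Characterization of circular-arc graphs: III. Chordal graphs. arXiv:2409.02733.
5. G. Durán, L. N. Grippo, M. D. Safe. Structural results on circular-arc graphs and circle graphs: a survey and the main open problems. *Discrete Appl. Math.* 164 (2014).
6. M. Francis, P. Hell, J. Stacho. Forbidden structure characterization of circular-arc graphs and a certifying recognition algorithm. *SODA* 2015; arXiv:1408.2639.
7. T. Gallai. Transitiv orientierbare Graphen. *Acta Math. Acad. Sci. Hungar.* 18 (1967).
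8. H. Hadwiger, H. Debrunner, V. Klee. *Combinatorial Geometry in the Plane.* Holt, Rinehart and Winston, 1964.
9. W.-L. Hsu. $O(m\cdot n)$ algorithms for the recognition and isomorphism problems on circular-arc graphs. *SIAM J. Comput.* 24 (1995).
10. V. Klee. What are the intersection graphs of arcs in a circle? *Amer. Math. Monthly* 76 (1969).
11. C. G. Lekkerkerker, J. C. Boland. Representation of a finite graph by a set of intervals on the real line. *Fund. Math.* 51 (1962).
12. R. M. McConnell. Linear-time recognition of circular-arc graphs. *Algorithmica* 37 (2003).
13. W. T. Trotter, J. I. Moore. Characterization problems for graphs, partially ordered sets, lattices, and families of sets. *Discrete Math.* 16 (1976).
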